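# Correcting measurement errors without ancillas or calibration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Readout errors on noisy quantum devices are usually treated either by inverting a calibrated noise model, at a cost that can grow exponentially with the number $n$ of qubits, or by encoding into extra qubits. We present a hybrid quantum-classical scheme that needs neither. It applies one of a constant number of collective CNOT circuits, of depth $O(\log(n/\epsilon))$ on a line, and decodes against a dictionary learned from noisy shots of the same algorithm. The detector may have unknown coherent errors, crosstalk and drift. Up to an explicit term for gate faults, $O(1/\epsilon^2)$ shots give all outcome probabilities of any state to accuracy $\epsilon$. If the local entropy per qubit is below $1-h(p)$, where $p$ is the readout error rate and $h$ the binary entropy, individual shots are corrected after polynomially many reference shots. Above this threshold, every ancilla-free scheme needs exponentially many shots in the worst case. Logarithmic depth on a line is also necessary, even with ancillas.

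## 1 Introduction

On noisy intermediate-scale quantum (NISQ) devices, measurement readout is often the least accurate operation. If each qubit is misread with probability $p$, a string of $n$ bits survives with probability $(1-p)^n$. For large registers, the right answer of an algorithm may therefore never be observed.

Kwon and Bae [1] proposed to combine quantum pre-processing with classical post-processing. They twirl the noise with three collective single-qubit unitaries and then invert a depolarizing map. Their analysis assumes Pauli noise acting before the last twirling gate, a nearly ideal detector, no crosstalk and a known noise rate. It restores single-qubit marginals.

Methods based on calibration now handle more general noise [2–7], but their cost for global observables grows exponentially with $n$. Even for known independent bit flips, estimating one outcome probability to a fixed small accuracy takes $\exp(\Theta(n^{1/3}))$ shots [8, 9]. Sparse recovery, voting and clustering are cheaper, but need a few dominant strings [10–12]. Active methods add CNOT gates and ancillas [13–16], and those based on codes correct individual shots.

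In this work we keep the structure of [1], a few collective unitaries followed by classical processing, and let the unitaries act on blocks of logarithmic length. Only an upper bound on the density of readout errors is needed. The table gives shot counts at constant accuracy with accurate gates.

| Task | Any scheme with single-qubit gates, known noise | This work, unknown noise |
|---|---|---|
| All probabilities of an arbitrary state | $\exp(\Omega(n^{1/3}))$ | $O(1)$ |
| Samples and diagonal observables, local entropy density in $(0,1-h(p))$ | $\exp(\Omega(n))$ | $\mathrm{poly}(n)$ once, then one shot per sample |

We also prove that the entropy threshold and the order of the depth are optimal. In particular, two-qubit gates cannot be avoided.

That the redundancy of a source can replace check bits is a known principle of joint source-channel coding [17–19]. So is universal decoding of random linear codes for parametric sources [20]. Our use of earlier data resembles coding with side information [21], and scrambling before noise is studied for state discrimination in [22]. The new ingredient is a decoder that reaches the Shannon limit with no source model, no noise model and no clean sample, although the gates used to train it are faulty.

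Section 2 presents the scheme and the main theorem. Section 3 applies it to measurement statistics and quantum algorithms. Section 4 proves the lower bounds, and Section 5 concludes.

## 2 Proposal

We first fix the notation. Bit strings are vectors over $\mathbb F_2$, and $|x|$ is the Hamming weight. Logarithms written $\log$ are in base two. An algorithm prepares an $n$-qubit state $\rho$, with ideal statistics $P(x)=\langle x|\rho|x\rangle$. A *shot* prepares $\rho$, pre-processes it and measures each qubit once.

The register consists of $m$ blocks of $b$ consecutive qubits, and $x_i$ denotes block $i$ of $x$. We take $n=mb$. Otherwise the last block can be lengthened and given its own circuits, since Theorem 1 treats blocks separately. For $0<\delta<1/2$, put
$$B(y)=\{z\in\mathbb F_2^b:\ |z+y|\le\delta b\},\qquad |B(y)|\le 2^{h(\delta)b}.$$

An invertible binary $b\times b$ matrix $G$ defines the unitary $U_G|u\rangle=|Gu\rangle$. Every $U_G$ has an ancilla-free circuit of nearest-neighbor CNOT gates of depth at most $5b$ [23].

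### 2.1 Measurement readout

#### Noise in the detector

The detector is an arbitrary POVM $\{M_y\}$ with outcomes $y\in\mathbb F_2^n$. We use the standard Pauli twirl [4, 5]: apply $\sigma_x^a\sigma_z^c$ with uniformly random $a,c\in\mathbb F_2^n$, measure, and add $a$ to the result. Averaging over $c$ removes the off-diagonal entries of the POVM. Averaging over $a$ then gives
$$\widetilde M_y=\sum_z\nu(y+z)\,|z\rangle\langle z|,\qquad \nu(e)=2^{-n}\sum_z\langle z|M_{z+e}|z\rangle .$$
The twirled detector thus measures ideally and adds an independent error string $E\sim\nu$. The law $\nu$ is unknown and may differ between shots. Given the circuits, shots are independent.

- **Assumption 1.** For constants $0<\delta<1/2$ and $\kappa>0$, every block satisfies $\Pr[|E_i|>\delta b]\le2^{-\kappa b}$.

This holds for every $\delta\in(p,1/2)$ in two standard models of crosstalk.

1. *Local stochastic noise.* Every set $S$ of bits is entirely flipped with probability at most $p^{|S|}$, with otherwise arbitrary correlations. Then $\mathbb E(1+t)^{|E_i|}\le(1+tp)^b$ for $t\ge0$, so the Chernoff bound applies.
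2. *Finite-range noise.* Each bit flips with probability at most $p$, and sets of bits more than $w$ apart are independent. Split a block into $w+1$ residue classes. Hölder's inequality and Hoeffding's lemma give the bound $\exp(-2b(\delta-p)^2/(w+1))$.

#### Noise in the gates

Before the twirl we apply a collective unitary $U_G^{\otimes m}$, and call $G$ the *setting*. Noise on the Pauli layer is absorbed into the POVM, assuming that it does not depend on the Paulis chosen.

- **Assumption 2.** In each shot, a random set $F$ of blocks is faulty, independently of the state and the twirl. An arbitrary channel acts on these blocks in place of the intended gates. For every setting and block, $\Pr[i\in F]\le\gamma\le1/4$.

If each CNOT fails with probability $g$, one may take $\gamma=5b^2g/2$.

A channel on the faulty blocks leaves the marginal of the other blocks unchanged. An ideal measurement of those other blocks therefore gives $GX_i$, with $(X_i)_{i\notin F}$ distributed as the marginal of $P$. Complete $X$ by drawing its remaining blocks from the conditional law under $P$. Then $X\sim P$ is independent of $(G,F,E)$, and the recorded string $Y$ satisfies
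$$Y_i=GX_i+E_i\qquad(i\notin F).\tag{1}$$
We call $X$ the *ideal outcome* of the shot. Block $i$ is *clean* if $i\notin F$ and $|E_i|\le\delta b$.

### 2.2 Correction of readout errors

#### Quantum pre-processing

Fix integers $r,N\ge1$. Let $G_1$ be the identity, and draw $G_0,G_2,\dots,G_r$ independently and uniformly from the invertible matrices. Take $N$ *reference shots* in each of the settings $G_1,\dots,G_r$. All later shots, the *main shots*, use $G_0$. Every shot runs the algorithm itself, so no known state is ever prepared.

#### Classical post-processing

Let $Y^{(j,t)}$ be the record of reference shot $t$ in setting $G_j$. For each block form the dictionary
$$D_i=\bigcap_{j=1}^r\ \bigcup_{t=1}^N\ G_j^{-1}B\big(Y_i^{(j,t)}\big).\tag{2}$$
Given a main shot $Y$, let $\hat X_i$ be the unique $u\in D_i$ with $G_0u\in B(Y_i)$. If there is none, or more than one, output the flag $\hat X_i=\perp$.

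Each setting admits many false entries, but different settings admit different ones, so the intersection is small. The matrix $G_0$ then scatters the remaining entries so that they serve as an error-correcting code.

**Theorem 1.** *Let $N\le2^{Rb}$, where*
$$\eta:=1-\Big(1+\frac1r\Big)h(\delta)-R>0 .$$
*There is a constant $C=C(\eta,r)$ such that the following hold for every state and every block $i$.*

*(a) If each reference setting has a shot whose block $i$ is clean with ideal value $u$, then $u\in D_i$.*

*(b) In each main shot, except with probability at most*
$$\xi=\gamma+2^{-\kappa b}+C\,2^{-\eta b},$$
*the decoder returns $X_i$ if $X_i\in D_i$, and $\perp$ otherwise.*

Probabilities include the choice of settings and the reference shots. Faulty records may depend on the setting in an arbitrary way. We therefore need a bound that holds for all balls at once, which follows from the linear-independence argument of Zyablov and Pinsker [24]. In the rest of this section, $h=h(\delta)$.

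**Lemma 1.** *Let $0<\eta\le1-h$, $k=\lceil2/\eta\rceil$ and $L=2^k+8$. For a fixed set $S\subseteq\mathbb F_2^b$ and a uniformly random invertible $G$, the quantity $\Lambda(S,G)=\max_y|GS\cap B(y)|$ satisfies*
$$\mathbb E\,\Lambda(S,G)\le L\big(1+|S|\,2^{-(1-h-\eta)b}\big).$$

*Proof.* Put $s=2^{(1-h-\eta)b}\ge1$, and suppose first that $|S|\le s$. If $\Lambda>2^{k-1}$, then $G$ maps $k$ linearly independent elements of $S$ into one ball. The image of a fixed independent $k$-tuple is uniform over all independent $k$-tuples, of which there are $\prod_{j=0}^{k-1}(2^b-2^j)\ge2^{bk}/4$. A union bound over centers and tuples gives
$$\Pr[\Lambda>2^{k-1}]\le2^b\,s^k\cdot4\cdot2^{(h-1)bk}=4\cdot2^{b-\eta bk}\le4\cdot2^{-b}.$$
Since $\Lambda\le2^b$, we get $\mathbb E\Lambda\le2^{k-1}+4=L/2$.

A general $S$ splits into at most $1+2|S|/s$ sets of size at most $s$, and $\Lambda$ is subadditive in $S$. ∎

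*Proof of Theorem 1.* Part (a) follows from (1) and (2).

For (b), we first bound the size of the dictionary. Let $D^{(j)}$ be the intersection of the first $j$ sets in (2), and let $d_j=\mathbb E|D^{(j)}|$. Clearly $d_1\le N2^{hb}$. Whatever the records in setting $G_j$ are,
$$|D^{(j)}|\le N\Lambda(D^{(j-1)},G_j).$$
The set $D^{(j-1)}$ is independent of $G_j$, and $N2^{-(1-h-\eta)b}\le2^{-hb/r}$. Lemma 1 therefore gives
$$d_j\le NL+L\,2^{-hb/r}d_{j-1}.$$
By induction, $d_j\le(2L)^{j-1}N2^{hb(r-j+1)/r}$ for $j\le r$. In particular,
$$\mathbb E|D_i|\le(2L)^{r-1}N2^{hb/r}.$$

Now take a main shot. Call $u\in D_i\setminus\{X_i\}$ a *rival* if $G_0(u+X_i)\in B(E_i)$. The matrix $G_0$ is independent of $(D_i,X,E)$, and maps any nonzero vector to a uniform nonzero vector. So a rival exists with probability at most
$$\mathbb E|D_i|\,\frac{2^{hb}}{2^b-1}\le2(2L)^{r-1}2^{-\eta b}.$$
The block fails to be clean with probability at most $\gamma+2^{-\kappa b}$. If it is clean and has no rival, the set of entries accepted by the decoder is exactly $\{X_i\}\cap D_i$. This proves (b) with $C=2(2L)^{r-1}$. ∎

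#### The overhead

The scheme uses $r+1$ collective unitaries, a number independent of $n$, followed by a Pauli layer. The added depth is at most $5b+1$. By enumeration, the dictionaries cost $O(mrN2^bb^2)$ operations, and each main shot costs $O(m2^bb^2)$. Both are polynomial in $n/\epsilon$ when $b=O(\log(n/\epsilon))$.

## 3 Applications

Throughout this section, $0<\epsilon\le1/4$.

### 3.1 Outcome probabilities of arbitrary states

**Corollary 1.** *Choose $r$ with $(1+1/r)h(\delta)<1$. There is a constant $c=c(\delta,\kappa,r)$ with the following property. Let*
$$b\ge c\log(n/\epsilon),\qquad N=\lceil(2/\epsilon)\ln(10r/\epsilon)\rceil,$$
*and let $\hat P(x)$ be the fraction of $N'=\lceil40/\epsilon^2\rceil$ main shots decoded as $x$. For every state, with probability at least $0.7$,*
$$\max_x|\hat P(x)-P(x)|\le\epsilon+10m\gamma .$$

*Proof.* Take $R=\frac12[1-(1+1/r)h(\delta)]$. Choose $c$ so that $N\le2^{Rb}$ and $m(\xi-\gamma)\le\epsilon/20$. We may assume $m\gamma\le1/10$, since the claim is trivial otherwise. A shot is then entirely clean with probability at least $1/2$, independently of its ideal outcome.

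Call $x$ *listed* if $x_i\in D_i$ for all $i$. Each of the following events fails with probability at most $0.1$.

1. Every $x$ with $P(x)\ge\epsilon$ is listed. There are at most $1/\epsilon$ such strings, so by Theorem 1(a) the failure probability is at most $(r/\epsilon)e^{-N\epsilon/2}$.
2. The fraction $\phi$ of main shots in which Theorem 1(b) fails for some block is at most $10m\xi$. This is Markov's inequality.
3. The empirical law $\tilde P$ of the ideal outcomes is within $\epsilon/2$ of $P$ at every $x$. This follows from $\mathbb E\sum_x(\tilde P(x)-P(x))^2\le1/N'$.

Suppose all three hold. For listed $x$, we have $|\hat P(x)-\tilde P(x)|\le\phi\le\epsilon/2+10m\gamma$. For unlisted $x$, we have $\hat P(x)=0$ and $P(x)<\epsilon$. ∎

The total is $O(1/\epsilon^2)$ shots, an order that even a perfect detector requires.

### 3.2 Correction of individual shots

Call $P$ *$(R_0,\epsilon)$-compressible* at block length $b$ if there are sets $T_i\subseteq\mathbb F_2^b$ with
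$$|T_i|\le2^{R_0b},\qquad \Pr_{X\sim P}[X_i\in T_i\text{ for all }i]\ge1-\epsilon .$$
This is our precise meaning of local entropy density at most $R_0$. The decoder does not know the sets $T_i$. Correlations between blocks are arbitrary, and $P$ may have exponentially large support.

**Corollary 2.** *Let $R_0<1-h(\delta)$. There are constants $r$ and $c$, depending only on $R_0,\delta,\kappa$, with the following property. Let $b\ge c\log(n/\epsilon)$ and $N=\lceil rm2^{R_0b}/\epsilon\rceil$. If $P$ is $(R_0,\epsilon)$-compressible, then every main shot satisfies*
$$\Pr[\hat X\ne X]\le3\epsilon+m\gamma .$$

*Proof.* Choose $r$ and $R$ with $R_0<R<1-(1+1/r)h(\delta)$. Choose $c$ so that $N\le2^{Rb}$ and $m(\xi-\gamma)\le\epsilon$. Each block is then clean with probability at least $1/2$.

Let $P_i$ be the law of $X_i$. By Theorem 1(a), $\Pr[u\notin D_i]\le re^{-NP_i(u)/2}$. Multiply by $P_i(u)$, use $te^{-Nt/2}\le1/N$, and sum over $u\in T_i$. Together with Theorem 1(b), this gives
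$$\Pr[X_i\in T_i,\ \hat X_i\ne X_i]\le r2^{R_0b}/N+\xi .\tag{3}$$
Sum over the blocks, and add the probability that some $X_i\notin T_i$. ∎

For $b=\Theta(\log(n/\epsilon))$, the reference stage has polynomial cost, and each further shot yields one sample. This also corrects all diagonal observables at once. If $|f|\le1$ and flagged shots are scored as zero, the decoded average of $f$ differs from the ideal sample average by at most twice the fraction of failed shots.

Two settings suffice when $R_0<1-2h(\delta)$. Three, the number used in [1], suffice when $R_0<1-\frac32h(\delta)$. For $\delta=0.03$ these limits are about $0.61$ and $0.71$ bits per qubit, while $1-h(\delta)\approx0.81$.

Compressibility often follows from an ordinary entropy bound. Cut the blocks into windows of constant length $w$, each with Shannon entropy at most $R'w$, where $R'<R_0$. Suppose that pairwise non-adjacent windows are jointly independent, as for a constant-depth circuit on a line when $w$ is large enough. Let $Q_j$ be the law of window $j$, mixed with a small weight $\lambda$ of the uniform law. Evaluated at the outcome, $-\log Q_j$ is bounded and has mean at most $R'w-\log(1-\lambda)<R_0w$. The Hoeffding argument of Section 2.1 shows that $\prod_jQ_j\ge2^{-R_0b}$ on a block, except with probability $2^{-\Omega(b)}$. At most $2^{R_0b}$ strings satisfy this inequality, and they form $T_i$.

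For such states there is also a guarantee at a fixed small CNOT failure rate $g$. Take $N=\lfloor2^{Rb}\rfloor$ in (3), with $b$ a large multiple of $\log(1/g)$. Each block is then misread with probability $O(g\log^2(1/g))$, for every $n$.

### 3.3 The Bernstein–Vazirani and amplitude estimation algorithms

These are the two examples of [1]. The Bernstein–Vazirani algorithm has a single ideal outcome. Take $r=N=1$ and $R=0$, which Theorem 1 allows for $\delta\le0.11$. Then **two shots** return the hidden string except with probability $2m\xi$. Bitwise voting needs a number of shots logarithmic in $n$ [11].

Amplitude estimation reads its answer from the peaks of a distribution with tails. Corollary 1 recovers the heights of all peaks with a number of shots independent of the register size.

## 4 Optimality of the scheme

We now favor competing schemes. Their gates are perfect, and the detector flips bits independently with a known probability $0<p<1/2$. Each shot processes one copy of $\rho$, and the pre-processing may be chosen randomly and adaptively.

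Exchanging one state for another, shot by shot, gives the standard *hybrid bound*. The total variation distance between the complete records is at most the sum of the expected one-shot distances. The expectations are over histories generated by either fixed one of the two states.

To construct compressible states, mark $\lfloor R_0b\rfloor$ qubits in each block and put the others in $|0\rangle$. There are $k=m\lfloor R_0b\rfloor$ marked qubits, and every such state is $(R_0,0)$-compressible.

### 4.1 The entropy threshold

The next theorem excludes more than shot-by-shot decoding: above the threshold, polynomially many shots cannot produce even one good sample. The proof is a soft-covering argument in the sense of [25].

**Theorem 2.** *Fix $R_0$ with $1-h(p)<R_0\le1$, and let $b$ exceed a suitable constant. Suppose a scheme applies an arbitrary channel and reads $n$ qubits in each shot. If its output is within total variation distance $1/4$ of $P$ for every $(R_0,0)$-compressible $P$, it uses $2^{\Omega(n)}$ shots.*

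*Proof.* Fix $p'<p$ with $1-h(p')<R_0$. For large $b$, the number $k/n+h(p')-1$ is bounded below by a positive constant.

Write a marked string as $x=(v,a)$, where $a$ is one bit. Let $P_*$ be uniform on all marked strings. For a uniformly random Boolean function $f$, let $P_f$ be uniform on the strings $(v,f(v))$. We use the corresponding diagonal states.

Fix a pre-processing, and let $W(y|x)$ be the law of the record on input $|x\rangle$. Let $W'$ be the part of $W$ in which the detector flips at least $p'n$ bits. The omitted mass is at most $e^{-2(p-p')^2n}$ for each $x$, and
$$W'(y|x)\le p^{p'n}(1-p)^{(1-p')n}\le2^{-h(p')n}.$$
Moreover,
$$(W'P_f-W'P_*)(y)=2^{-k}\sum_v(-1)^{f(v)}\big[W'(y|v,0)-W'(y|v,1)\big].$$
The signs are independent, so two applications of Cauchy–Schwarz give
$$\mathbb E_f\|W'P_f-W'P_*\|_1\le2^{-k}\sum_y\Big(\sum_xW'(y|x)^2\Big)^{1/2}\le2^{(n-h(p')n-k)/2}.$$

The one-shot distance is thus $2^{-\Omega(n)}$ on average over $f$, uniformly in the pre-processing. Histories under $P_*$ are independent of $f$. By the hybrid bound, the average distance after $N$ shots is at most $N2^{-\Omega(n)}$.

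Under $P_f$, the output lies in the support of $P_f$ with probability at least $3/4$. Under $P_*$, it does so with probability at most $1/2$ on average over $f$. Hence $N2^{-\Omega(n)}\ge1/4$. ∎

### 4.2 The depth of the pre-processing

Now allow any number of ancillas in $|0\rangle$, all of which are measured. A pre-processing unitary $U$ has *spread* $\ell$ if each input qubit $i$, ancillas included, has a set $A_i$ of at most $\ell$ output qubits such that:

- conjugation by $U$ maps operators on $i$ to operators on $A_i$;
- each output qubit lies in at most $\ell$ of the sets.

Single-qubit gates have $\ell=1$. A circuit of depth $D$ has $\ell\le2D$ on a line, and $\ell\le2^D$ with any connectivity.

**Theorem 3.** *Consider schemes of spread $\ell$ that succeed with probability at least $2/3$.*

*(a) Estimating the mean of the $\pm1$ parity of the marked qubits within $1/2$, for all $(R_0,0)$-compressible states, takes at least $\frac13\exp\big((2p)^\ell k/\ell^2\big)$ shots when $k\ge1$.*

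*(b) Estimating $P(0^n)$ within $1/4$, for all states, takes at least $2^{t-1}$ shots, where*
$$t=\Big\lfloor\Big(\frac n{1024\beta}\Big)^{1/3}\Big\rfloor,\qquad\beta=16e^2\ell^4(3/p)^{2\ell}.$$

For fixed $p$ and $R_0>0$, polynomial cost in either task therefore requires $\ell=\Omega(\log n)$. Our scheme attains this order, both in spread and in depth on a line. The case $\ell=1$ gives the lower bounds in the table of Section 1. Part (b) extends the classical bound of [8, 9] to shallow quantum pre-processing.

*Proof of (a).* Compare the uniform mixtures of even and of odd marked strings. Flipping any marked qubit $i$ exchanges them, and after $U$ this flip acts within $A_i$.

A bit flip of probability $p$ is the same as replacement by a fair coin with probability $2p$. If all bits of $A_i$ are replaced for some marked $i$, the two states give the same law of the record.

Each $A_i$ meets at most $\ell^2$ of the sets, so at least $k/\ell^2$ marked qubits have disjoint sets. The one-shot distance is therefore at most $(1-(2p)^\ell)^{k/\ell^2}$. Success requires total distance at least $1/3$, and the hybrid bound concludes the proof. A sampler accurate to $1/4$ would also distinguish these states, so it obeys the same bound. ∎

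For (b), let $q_\theta$ be the law of the record on the input
$$\rho_\theta=\big((1-\theta)|0\rangle\langle0|+\theta|1\rangle\langle1|\big)^{\otimes n},$$
and expand $q_\theta=\sum_j\theta^jq^{(j)}$.

**Lemma 2.** *For every $U$ of spread $\ell$ and every $j\ge1$, $\|q^{(j)}\|_1\le(\beta n/j)^{j/2}$.*

*Proof.* Let $\psi$ be the output of $U$ on the all-zero input. Put $O_i=U\sigma_x^{(i)}U^\dagger$ and $\Psi_i(Z)=O_iZO_i-Z$. These maps commute and are self-adjoint. With $\Psi_T=\prod_{i\in T}\Psi_i$ for $T\subseteq\{1,\dots,n\}$,
$$q^{(j)}(y)=\sum_{|T|=j}\mathrm{tr}[\Psi_T(M_y)\psi].$$

*Step 1: a classical representation.* Let $\Pi_1,\dots,\Pi_6$ be the Pauli eigenprojectors, which sum to $3\mathbb I$. Split the one-qubit effect $(1-2p)|y\rangle\langle y|+p\mathbb I$ into
$$K_{y,0}=(1-2p)|y\rangle\langle y|,\qquad K_{y,s}=\tfrac p3\Pi_s\quad(1\le s\le6).$$
Let $\mu(y,s)$ be the outcome law of this finer product measurement on $\psi$.

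Every one-qubit operator satisfies $Z=\sum_s\mathrm{tr}[Z(3\Pi_s-\mathbb I)]\,\Pi_s/3$, the inversion formula of classical shadows [26]. Put $A_T=\bigcup_{i\in T}A_i$, and let $M_{y,T}$ be the tensor factor of $M_y$ on $A_T$. Define
$$c_T(y,s)=p^{-|A_T|}\,\mathrm{tr}\Big[\Psi_T(M_{y,T})\bigotimes_{l\in A_T}(3\Pi_{s_l}-\mathbb I)\Big]$$
if $s$ has no zero entry on $A_T$, and $c_T=0$ otherwise. The inversion formula gives $\Psi_T(M_y)=\sum_sc_T(y,s)\bigotimes_lK_{y_l,s_l}$. Hence
$$\|q^{(j)}\|_1^2\le\mathbb E_\mu\Big(\sum_{|T|=j}c_T\Big)^2.\tag{4}$$

These real functions have three properties:

- $|c_T|\le\alpha^{|T|}$ with $\alpha=2(3/p)^\ell$, because $\|3\Pi_s-\mathbb I\|_1=3$ and $\|\Psi_T(M_{y,T})\|\le2^{|T|}$;
- $c_T=c_{\{i\}}c_{T\setminus\{i\}}$ if $i\in T$ and $A_i$ is disjoint from $A_{T\setminus\{i\}}$;
- $\mathbb E_\mu c_{\{i\}}=\mathrm{tr}[\Psi_i(\mathbb I)\psi]=0$.

*Step 2: most terms vanish.* Call $i$ and $i'$ *linked* if some $A_l$ meets both $A_i$ and $A_{i'}$. Each index is linked to at most $\ell^4$ indices, including itself.

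If $Z$ acts on an output region $\Omega$, then $U^\dagger ZU$ acts only on those inputs $l$ for which $A_l$ meets $\Omega$. The all-zero input is a product state. So if $i$ is linked to no element of a set $S$, the outcomes on $A_i$ and $A_S$ are independent under $\mu$.

List the $2j$ indices of a pair $(T,T')$, with repetitions. By the last two properties, $\mathbb E_\mu c_Tc_{T'}=0$ unless every entry is linked to another entry.

*Step 3: counting the other terms.* In a graph on $2j$ vertices with no isolated vertex, some $j$ vertices dominate all the rest. To see this, two-color a spanning forest and enlarge the smaller class. The number of ordered lists in which every entry is linked to another is therefore at most
$$\binom{2j}jn^j(j\ell^4)^j\le(4nj\ell^4)^j.$$
Each pair $(T,T')$ gives $(j!)^2$ lists. Since $j!\ge(j/e)^j$, the right side of (4) is at most $(4e^2\alpha^2\ell^4n/j)^j=(\beta n/j)^j$. ∎

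*Proof of (b).* The case $t=0$ is trivial. Otherwise put $\theta_0=16t^2/n$. The choice of $t$ gives $\theta_0\le1$ and $\theta_0\sqrt{\beta n/t}\le1/2$.

No polynomial of degree at most $t$ is within $1/4$ of $(1-\theta)^n$ on $[0,\theta_0]$. Such a polynomial would be bounded by $5/4$, and would fall by at least $1/2-e^{-2}$ between $0$ and $2/n$. Its slope would somewhere exceed $0.18n$ in absolute value. But Markov's inequality for polynomials bounds the slope by $(2t^2/\theta_0)(5/4)=5n/32$.

By Hahn–Banach duality, some signed measure of norm one on $[0,\theta_0]$ annihilates these polynomials and integrates $(1-\theta)^n$ to more than $1/4$. Doubling its positive and negative parts gives probability measures $\pi_\pm$ whose first $t$ moments agree. The states $\int\rho_\theta\,d\pi_\pm$ do not depend on $U$, and their values of $P(0^n)$ differ by more than $1/2$.

By Lemma 2, their one-shot distance is at most
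$$\frac12\sum_{j>t}\theta_0^{\,j}(\beta n/j)^{j/2}\le2^{-t-1}.$$
A successful estimator needs total distance at least $1/3$. The hybrid bound gives at least $2^{t+1}/3\ge2^{t-1}$ shots. ∎

## 5 Conclusion

A constant number of collective CNOT circuits lets the outcomes of a quantum algorithm serve as their own error-correcting code. Compared with [1], the scheme permits noise inside the detector, non-Pauli errors and crosstalk, and it recovers joint statistics. With accurate gates, all outcome probabilities cost the same order of shots as with a perfect detector. The cost of ancilla-free sampling changes from polynomial to exponential at local entropy density $1-h(p)$.

The price is the use of two-qubit gates, which Theorem 3 shows to be necessary. The guarantees for whole strings require the total fault bound $m\gamma=O(nbg)$ to be small, so the gates must be much better than the detectors. The results are asymptotic, and the degree of the polynomial cost grows near the threshold. We claim no advantage on a particular present device. Faster decoders, and the best choice of matrices for short blocks, remain open.

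## References

1. H. Kwon and J. Bae, "A hybrid quantum-classical approach to mitigating measurement errors," arXiv:2003.12314.
2. F. B. Maciejewski, Z. Zimborás and M. Oszmaniec, "Mitigation of readout noise in near-term quantum devices by classical post-processing based on detector tomography," arXiv:1907.08518.
3. S. Bravyi, S. Sheldon, A. Kandala, D. C. McKay and J. M. Gambetta, "Mitigating measurement errors in multi-qubit experiments," arXiv:2006.14044.
4. E. van den Berg, Z. K. Minev and K. Temme, "Model-free readout-error mitigation for quantum expectation values," arXiv:2012.09738.
5. A. W. R. Smith, K. E. Khosla, C. N. Self and M. S. Kim, "Qubit readout error mitigation with bit-flip averaging," arXiv:2106.05800.
6. P. D. Nation, H. Kang, N. Sundaresan and J. M. Gambetta, "Scalable mitigation of measurement errors on quantum computers," PRX Quantum 2, 040326, 2021.
7. Y. Guo and S. Yang, "Tensor network characterization and mitigation of readout errors," arXiv:2606.25974.
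8. Y. Polyanskiy, A. T. Suresh and Y. Wu, "Sample complexity of population recovery," COLT 2017, arXiv:1702.05574.
9. A. De, R. O'Donnell and R. A. Servedio, "Sharp bounds for population recovery," Theory of Computing 16, 2020.
10. A. De, M. Saks and S. Tang, "Noisy population recovery in polynomial time," FOCS 2016.
11. D. Baron, H. P. Patil and H. Zhou, "Maximum likelihood quantum error mitigation for algorithms with a single correct output," arXiv:2402.11830.
12. M. Ghodrati, K. Chandramouli and D. Baron, "Reliable sample-level quantum error mitigation via dominance-aware clustering," arXiv:2609.01744.
13. J. M. Günther et al., "Improving readout in quantum simulations with repetition codes," Quantum Sci. Technol. 7, 015009, 2022.
14. R. Hicks, B. Kobrin, C. W. Bauer and B. Nachman, "Active readout error mitigation," arXiv:2108.12432.
15. C. Czabán, O. Kálmán, S. N. Filippov and Z. Zimborás, "Repetition-code-based readout error detection and correction across hardware platforms and generations," arXiv:2606.30606.
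16. C. Ding et al., "Noise-resistant quantum state compression readout," Sci. China Phys. Mech. Astron. 66, 2023.
17. M. E. Hellman, "Convolutional source encoding," IEEE Trans. Inf. Theory 21, 1975.
18. J. L. Massey, "Joint source and channel coding," MIT report ESL-P-773, 1977.
19. B. Ryabko, I. Baksheev and V. Zhuravlev, "Error-correcting codes without parity-check bits," arXiv:2611.19833.
20. I. Csiszár, "Linear codes for sources and source networks: error exponents, universal coding," IEEE Trans. Inf. Theory 28, 1982.
21. D. Slepian and J. K. Wolf, "Noiseless coding of correlated information sources," IEEE Trans. Inf. Theory 19, 1973.
22. G. Liu, C. Qin, Z. Xu, X. Ma and Z.-W. Liu, "Can scrambling protect quantum state distinguishability under noise?" arXiv:2606.02122.
23. S. A. Kutin, D. P. Moulton and L. M. Smithline, "Computation at a distance," Chicago J. Theor. Comput. Sci., 2007.
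24. V. V. Zyablov and M. S. Pinsker, "List concatenated decoding," Probl. Peredachi Inf. 17, 1981.
25. T. S. Han and S. Verdú, "Approximation theory of output statistics," IEEE Trans. Inf. Theory 39, 1993.
26. H.-Y. Huang, R. Kueng and J. Preskill, "Predicting many properties of a quantum system from very few measurements," Nature Physics 16, 1050, 2020.
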